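\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\convd}{\,{\buildrel d \over \longrightarrow}\,}
\numberwithin{equation}{section}

\title{Counting Graphs without a $K_5$ Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number of labelled graphs on $n$ vertices that have no $K_5$
minor. It equals $(g+o(1))\,n^{-7/2}\gamma^n n!$, where $g>0$ and $\gamma\approx 27.79$.
We also count the connected and the 2-connected graphs of this class, and we obtain central
limit theorems for cut vertices and blocks. The sums along triangles in Wagner's theorem are
enumerated exactly by means of bipartite maps with faces of degree four and six.
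\end{abstract}

\maketitle

\section{Introduction}

A \emph{minor} of a graph is obtained from a subgraph by contracting edges. A graph is
\emph{$K_5$-minor-free} if the complete graph $K_5$ is not among its minors. The planar graphs
are those that have neither $K_5$ nor $K_{3,3}$ as a minor. Graphs in this paper are simple
and labelled, whereas maps are unlabelled and may have multiple edges.

Building on work of Bender, Gao and Wormald \cite{BGW}, Gim\'enez and Noy \cite{GN} proved
that the number of planar graphs on $n$ vertices is asymptotically a constant multiple of
\[
 n^{-7/2}\gamma_0^n\,n!,\qquad \gamma_0\approx 27.2269 .
\]
If only $K_{3,3}$ is excluded, the same formula holds with a growth constant close to $27.229$
\cite{GGNW}. Gim\'enez, Noy and Ru\'e \cite{GNR} developed a general theory for classes whose
3-connected members have a known generating function.

The exclusion of $K_5$ alone is harder. By Wagner's theorem \cite{Wagner} planar graphs may
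then be glued along triangles, and the edges of these triangles may be deleted. One therefore
has to keep track of triangles inside 3-connected planar graphs. General results on addable
minor-closed classes show that a growth constant exists and that the ratio of consecutive
coefficients of the generating function converges \cite{McD}. We are not aware of an earlier
determination of this constant or of the subexponential factor. Our main result gives both.

\begin{theo}\label{Th1}
Let $G_n$, $C_n$ and $B_n$ be the numbers of all, of connected, and of 2-connected
$K_5$-minor-free graphs on $n$ vertices. There are positive constants $g,g',g''$ such that
\[
 G_n\sim g\,n^{-7/2}\gamma^n n!,\qquad C_n\sim g'\,n^{-7/2}\gamma^n n!,\qquad
 B_n\sim g''\,n^{-7/2}R^{-n} n!.
\]
Here $R$ is determined by the explicit equations \eqref{eq:main}, and
$\gamma=e^{B'(R)}/R$ with $B(x)=\sum_n B_nx^n/n!$. Numerically,
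\[
 1/R\approx 26.75\qquad\text{and}\qquad \gamma\approx 27.79 .
\]
\end{theo}

The proof resembles an argument that Drmota, Noy and Stufler \cite{DNS} used for cut vertices in
random planar maps. They write a known distribution in the whole map as the result of attaching
independent components to a core, and they invert this substitution to get the unknown
distribution in the core. They also use that a critical composition scheme stays critical when
the attached components are reweighted. In our setting the components are attached at
three vertices. In Section~\ref{sec:gf} the problem is reduced to 3-connected planar graphs with
marked triangles. In Section~\ref{sec:comb} we identify these graphs, with exactly the weights
that we need, as the cores of a solvable family of bipartite maps, and we invert the
substitution. In Section~\ref{sec:asy} we attach non-planar components to the marked triangles
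and verify that all compositions are critical.

The extraction of cores by substitution goes back to Tutte \cite{Tutte}. For maps with several
face degrees it was developed by Bouttier and Guitter \cite{BG}. The transfer of singularities
through critical schemes is studied in general by Drmota and Salvy \cite{DS}.

The two parameters considered in \cite{DNS} can now be treated for $K_5$-minor-free graphs in
the way they were treated for planar graphs in \cite{GNR}. This is done in
Section~\ref{sec:clt}.

\begin{theo}\label{Th2}
Let $X_n$ and $Y_n$ be the numbers of cut vertices and of blocks in a uniformly random connected
$K_5$-minor-free graph on $n$ vertices. Put $\ell=B'(R)\approx0.0382$ and
$c=1-e^{-\ell}\approx 0.0375$. Then
\[
 \frac{X_n-cn}{\sqrt n}\convd N\bigl(0,c(1-c)\bigr)\qquad\text{and}\qquad
 \frac{Y_n-\ell n}{\sqrt n}\convd N(0,\ell).
\]
\end{theo}

\section{Generating Functions for $K_5$-Minor-Free Graphs}\label{sec:gf}

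Generating functions of graphs are exponential in the variable $x$, which marks vertices.
Variables as subscripts denote partial derivatives. Let $G(x)$, $C(x)$ and $B(x)$ correspond to
the three sequences of Theorem~\ref{Th1}, where a single edge counts as 2-connected. Let
$T(x,z)$ count the 3-connected $K_5$-minor-free graphs, with $z$ marking edges.

\subsection{Reduction to 3-connected graphs}

A graph is $K_5$-minor-free if and only if its 3-connected components are. Hence the classical
equations apply, see \cite{Walsh,GNR}. With $C^\bullet(x)=xC'(x)$ we have
\begin{equation}\label{eq:GC}
 G(x)=e^{C(x)},\qquad C^\bullet(x)=x\,e^{B'(C^\bullet(x))}.
\end{equation}
Set
\[
 S(x,z)=\frac{xz^2}{1+xz},\qquad H(x,z)=\frac{2}{x^2}\,T_z(x,z).
\]
If $y$ marks edges, then $B(x,y)$ and the generating function $D=D(x,y)$ of networks satisfy
\begin{equation}\label{eq:D}
 \log\frac{1+D}{1+y}=S(x,D)+H(x,D),\qquad B_y(x,y)=\frac{x^2}{2}\,\frac{1+D}{1+y}.
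\end{equation}
The second equation can be integrated. The function
\[
 \Psi(x,y,z)=T(x,z)-\frac{x^2}2(1+z)\log\frac{1+z}{1+y}+\frac{x^2z}2
 +\frac12\Bigl(\log(1+xz)-xz+\frac{x^2z^2}2\Bigr)
\]
has derivative $\Psi_z=\frac{x^2}{2}\bigl(S+H-\log\frac{1+z}{1+y}\bigr)$, which vanishes at
$z=D$. Thus $\Psi(x,y,D)$ and $B(x,y)$ have the same derivative in $y$, and both vanish at
$y=0$. So they are equal. From now on we take $y=1$, and we obtain
\begin{equation}\label{eq:Bprime}
 B'(x)=\Psi_x(x,1,D)=T_x+xD-x(1+D)(S+H)+\tfrac12xDS,
\end{equation}
where $T_x$, $S$ and $H$ are evaluated at $(x,D)$. It remains to find $T$.

\subsection{Gluing along triangles}

A \emph{strong cut} of a 3-connected graph is a set of three vertices whose removal leaves at
least three components. Each of these components is adjacent to all three vertices. Let $V_8$
be the 8-cycle with its four long diagonals. It is not planar, and it has no triangle, no strong
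cut and no $K_5$ minor. We use Wagner's theorem in the following form, see \cite{Wagner,KM}.

\begin{prop}\label{prop:wagner}
A 3-connected $K_5$-minor-free graph without a strong cut is planar or isomorphic to $V_8$.
\end{prop}

A \emph{frame} is a 3-connected planar graph together with a set of \emph{marked} facial
triangles. A \emph{frame tree} is a finite tree whose nodes are alternately frames and sets of
three vertices, called \emph{joints}, subject to three conditions. Every joint has degree at
least three. The joints adjacent to a frame are its marked triangles, each occurring once. The
nodes that contain a given vertex form a subtree. A \emph{realisation} of a frame tree is
obtained from the union of its frames by deleting an arbitrary set of edges that lie inside
joints.

This decomposition is used in recognition algorithms \cite{KM,RL}. We include a proof because
we need the exact multiplicities.

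\begin{lemma}\label{le:tree}
Every realisation of a frame tree is 3-connected and $K_5$-minor-free. Conversely, a 3-connected
$K_5$-minor-free graph is a realisation of exactly one frame tree, except that $K_{3,3}$ has two
frame trees and $V_8$ has none.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a realisation and $J$ a joint. The $k\ge3$ branches at $J$, with $J$ unmarked and
its three edges present, give realisations $\Gamma_1,\dots,\Gamma_k$ of smaller frame trees. By
induction they are 3-connected and $K_5$-minor-free. Gluing along a triangle creates no $K_5$
minor. If a set $Z$ of at most two vertices is removed from $\Gamma$, then every remaining vertex
still has a path to $J\setminus Z$. Moreover some $\Gamma_i-J$ is disjoint from $Z$, and it links
the vertices of $J\setminus Z$. This proves the first assertion.

Next let $F$ be a frame of the tree. The neighbourhoods of the components of $\Gamma-V(F)$ are
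precisely the marked triangles of $F$. This implies:
\begin{itemize}
\item[$(*)$] If $Z\subset V(F)$ has three elements and is not a marked triangle of $F$, then
$\Gamma-Z$ and $F-Z$ have the same number of components.
\end{itemize}
Since $F$ is planar and 3-connected, this number is at most two. For a triangle $Z$ it equals one
if and only if $Z$ is facial. Applied to the branches, $(*)$ shows that each $\Gamma_i-J$ is
connected. So every joint $J$ is a strong cut, and its branches correspond to the components of
$\Gamma-J$.

Now let $\Gamma\ne V_8$ be 3-connected and $K_5$-minor-free. If it has no strong cut, then its only
frame tree is a single node, by Proposition~\ref{prop:wagner}. Otherwise let $J$ be a strong cut.
For each component of $\Gamma-J$ let $\Gamma_i$ be the graph induced by this component and $J$,
with $J$ completed to a triangle. It is 3-connected. It is also a minor of $\Gamma$, as we see by
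contracting two other components into two different vertices of $J$. Since it contains a triangle,
it has a unique frame tree by induction. The triangle $J$ lies in a frame of this tree. It is not
a joint, because $\Gamma_i-J$ is connected. Hence the frame is unique, and $J$ is facial in it by
$(*)$. We mark $J$ in these frames and join them. This shows that $\Gamma$ has exactly one frame
tree in which $J$ is a joint.

Suppose that another strong cut $Z$ meets two components of $\Gamma-J$. Then every component of
$\Gamma-Z$ meets $J$. So there are exactly three of them, each containing one vertex of $J$. The
same now holds with $J$ and $Z$ interchanged. The intersection of a component of $\Gamma-J$ with a
component of $\Gamma-Z$ has at most two neighbours, and so it is empty. Thus $\Gamma=K_{3,3}$ with
colour classes $J$ and $Z$. This graph has two frame trees, each with one joint and three copies
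of $K_4$.

In all other cases no joint separates two vertices of a strong cut $Z$. Hence $Z$ lies in a frame
of any given frame tree, and by $(*)$ it is a joint. So $J$ is a joint of every frame tree of
$\Gamma$, and uniqueness follows.
\end{proof}

We give a frame the weight $h$ for each marked triangle, $1+z$ for each edge that lies on at least
one marked triangle, and $z$ for each other edge. Let $P^\circ(x,z,h)$ be the generating function
of frames. It is convenient to put
\begin{equation}\label{eq:PK}
 \Lambda=\frac{x^3(1+z)^3}{6},\qquad P=P^\circ+\Lambda\Bigl(h+\frac{h^2}2\Bigr),\qquad
 K=\frac{P_h}{\Lambda}.
\end{equation}
The two added terms stand for \emph{degenerate frames}, namely a triangle with one or both of its
faces marked. The series $K-1-h=P^\circ_h/\Lambda$ has non-negative coefficients.

\begin{lemma}\label{le:T}
Let the power series $A=A(x,z)$ and $h=h(x,z)$, which vanish at $x=0$, be defined by
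\begin{equation}\label{eq:A}
 h=e^A-1-A,\qquad e^A=K(x,z,h).
\end{equation}
Then
\begin{equation}\label{eq:T}
 T(x,z)=P(x,z,h)-\frac{\Lambda}{2}(A+h)^2-\frac{x^6z^9}{72}+\frac{x^8z^{12}}{16}
\end{equation}
and
\begin{equation}\label{eq:H}
 H(x,z)=\frac2{x^2}P_z(x,z,h)-\frac{x(1+z)^2}2(A+h)^2-\frac{x^4z^8}{4}+\frac{3x^6z^{11}}2 .
\end{equation}
\end{lemma}

\begin{proof}
A pair of vertices inside a joint may or may not be an edge of the realisation, so it has to
receive the factor $1+z$ exactly once. The nodes containing a given vertex or pair form a subtree.
Hence the total weight of the realisations of a tree is the product of the weights of its frames
(at $h=1$), divided by $(x^3(1+z)^3)^{k-1}$ for each joint of degree $k$.

Let $A$ count the possible branches at a fixed joint, without the weight of the three vertices and
three pairs of that joint. A branch starts with a frame. Every further marked triangle of this
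frame carries a set of at least two branches. Thus $A=P^\circ_h(x,z,h)/\Lambda$ with $h=e^A-1-A$,
which is \eqref{eq:A}.

Frame trees with a distinguished frame, joint or tree edge are counted by $P^\circ(x,z,h)$,
$\Lambda(h-A^2/2)$ and $\Lambda Ah$, respectively. A tree has one more node than it has edges. As
in \cite{CFKS}, we therefore add the first two series and subtract the third. The last two terms of
\eqref{eq:T} account for $K_{3,3}$ and $V_8$, which have $72$ and $16$ automorphisms.

When \eqref{eq:T} is differentiated, the variations of $A$ and $h$ contribute
$P_h\,dh-\Lambda(e^A-1)e^A\,dA$. This is zero by \eqref{eq:A}, and \eqref{eq:H} follows.
\end{proof}

For example, $A=xz^3+O(x^2)$. So the non-planar $K_5$-minor-free graphs on six vertices are counted
by $20z^9(1+z)^3-10z^9$, and there are $150$ of them.

\section{A combinatorial approach to marked triangles}\label{sec:comb}

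In this section we compute $P_z$ and $P_h$.

\subsection{Bipartite maps with quadrangles and hexagons}

Consider planar maps whose vertices are properly coloured black and white, rooted at a black
corner, in which every face other than the root face has degree $4$ or $6$. We assign the weight
$a$ to black vertices, $b$ to white vertices, $t$ to edges, and $f_4$, $f_6$ to non-root faces of
degree $4$, $6$. For $k\ge1$ let $W_k$ be the generating function of the maps whose root face has
degree $2k$.

Let $p$ and $q$ be the power series in $t$ given by
\begin{equation}\label{eq:pq}
\begin{aligned}
 p&=t\bigl(a+f_4\,p(p+2q)+f_6\,p(p^2+6pq+3q^2)\bigr),\\
 q&=t\bigl(b+f_4\,q(q+2p)+f_6\,q(q^2+6pq+3p^2)\bigr).
\end{aligned}
\end{equation}
This system is known from the enumeration of bicoloured maps, see \cite{FG}. We derive the formulas
that we need directly. Write
\[
 s=p+q,\qquad w=pq,\qquad \nu=t^{-1}-sf_4-(s^2+2w)f_6,
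\]
and define $m_k$ by
\[
 \sigma(u)=\sqrt{1-2su+(p-q)^2u^2}=1-su-2wu^2\sum_{k\ge0}m_ku^k .
\]
The first values are $m_0=1$, $m_1=s$, $m_2=s^2+w$, $m_3=s^3+3sw$ and $m_4=s^4+6s^2w+2w^2$.

\begin{lemma}\label{le:W}
We have
\begin{equation}\label{eq:Wk}
 W_k=w\bigl(\nu\,m_{k-1}-(f_4+sf_6)\,m_k-f_6\,m_{k+1}\bigr).
\end{equation}
If $a$ and $b$ are kept fixed, then
\begin{equation}\label{eq:dW}
\begin{aligned}
 dW_1&=w\bigl(t^{-2}dt+s\,df_4+(s^2+w)\,df_6\bigr),\\
 dW_2&=2s\,dW_1+w^2(df_4+2s\,df_6),\\
 dW_3&=3s\,dW_2-3(s^2-w)\,dW_1+w^3\,df_6 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\sum_{k\ge1}W_ku^k$. Deleting the edge that follows the root corner either splits the map or
merges the root face with another face. Hence
\[
 t^{-1}W_k=[u^{k-1}](a+W)(b+W)+f_4W_{k+1}+f_6W_{k+2}\qquad(k\ge1).
\]
This recursion determines the $W_k$. With $Q=t^{-1}-(a+b)u-f_4u^{-1}-f_6u^{-2}$, it says that
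$uW^2-QW+abu$ contains no positive power of $u$.

Let $N=\nu-(f_4+sf_6)u^{-1}-f_6u^{-2}$. The system \eqref{eq:pq} can be written as
\begin{equation}\label{eq:ab}
 a=p\nu-w(f_4+2sf_6),\qquad b=q\nu-w(f_4+2sf_6).
\end{equation}
It gives $Q-N\sigma=O(u^2)$ and $\nu(p-q)=a-b$. Thus $\widetilde W=(Q-N\sigma)/(2u)$ is a power
series in $u$ without constant term, and
\[
 u\widetilde W^2-Q\widetilde W+abu=\frac{N^2\sigma^2-Q^2}{4u}+abu .
\]
The right hand side is a Laurent polynomial of degree at most one. Its coefficient of $u$ is
$\frac14\bigl((a-b)^2-(a+b)^2\bigr)+ab=0$. So $\widetilde W=W$, which proves \eqref{eq:Wk}.

Next, $\sigma\,d(N\sigma)=\sigma^2dN+\frac12N\,d(\sigma^2)$ is a Laurent polynomial of degree at
most two. Its coefficient of $u^2$ is $(p-q)\,d(\nu(p-q))=0$. Since $N\sigma=Q-2uW$, the product
\[
 \sigma\cdot\bigl(u^{-2}df_6+u^{-1}df_4+t^{-2}dt+2u\,dW\bigr)
\]
has no terms $u^2$, $u^3$, $u^4$. These three relations are equivalent to \eqref{eq:dW}.
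\end{proof}

\subsection{Removing the attached components}

\begin{lemma}\label{le:core}
Let $a,b,t,f_4>0$ and $f_6\ge0$ be weights for which $W_1,W_2,W_3$ converge and $W_1=ab$. Define
$x$, $h$, $\hat y$ and $z$ by
\begin{equation}\label{eq:xzh}
 x=a/b,\qquad h=b^2f_6,\qquad \hat y=bf_4+2h,\qquad W_2=ab^2+a^2b(1+z).
\end{equation}
Then $P_z$ and $K$ converge at $(x,z,h)$, and
\begin{align}
 \frac4{x^2}P_z&=\frac{z}{1+z}-\hat y-S(x,z),\label{eq:Pz}\\
 W_3&=ab^3+3a^2b^2(1+z)+a^3b(1+z)^3K.\label{eq:W3}
\end{align}
\end{lemma}

\begin{proof}
All decompositions below rearrange sums of non-negative terms, so they also prove convergence.

\emph{Multiple edges.} Draw the root face as the outer face, and collapse every maximal region
bounded by two parallel edges to one edge. Conversely, each edge of the resulting simple map may be
replaced by any map counted by $W_1$. This contributes the factor $W_1/(ab)=1$. So $W_2$ and $W_3$
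are the weights of the \emph{simple} maps, with weight one for edges.

In a simple map the boundary of a non-root face is a 4-cycle, a 6-cycle, or a 4-cycle with a
pendant edge. We delete the white leaves in non-root faces. This changes the weight of a quadrangle
to $f_4+2bf_6=\hat y/b$. Afterwards the black corners of each non-root face belong to distinct
vertices.

\emph{Shaded maps.} Suppose that the black corners of the root face also belong to distinct
vertices. In each face of degree four we join the two black corners by an \emph{ordinary} edge. In
each face of degree six we draw a \emph{shaded} triangle on the three black corners. Then we erase
the white vertices with their edges. The result is a loopless map with edge-disjoint shaded
triangular faces. Its unshaded faces correspond to the white vertices, and their corners correspond
to the edges of the bipartite map. The construction is reversible. The bipartite map is simple if
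and only if no unshaded face visits a vertex twice, that is, if and only if the new map is
non-separable.

If the root face had degree four, we delete its ordinary edge and call the rest a \emph{plane
network}. Its poles are the ends of the deleted edge. By Euler's formula the weight of the bipartite
map is $a^2b\,x^i\hat y^jh^k$, where $i$, $j$, $k$ are the numbers of non-pole vertices, ordinary
edges and shaded triangles of the network. The only simple map with root face of degree four that
we have left out is the path with a black centre, of weight $ab^2$. By \eqref{eq:xzh}, the
non-empty plane networks therefore have total weight $z$.

\emph{Cores.} Put an auxiliary vertex into each shaded triangle and join it to the three corners.
These four vertices span a $K_4$, and the auxiliary vertex lies in no 2-cut. So it belongs to a
unique 3-connected component in Tutte's decomposition \cite{Tutte}, and this component contains the
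triangle. If the auxiliary vertices are removed from a 3-connected component and their triangles
are marked, we get an embedded frame, possibly a degenerate one. Every embedded frame arises in this
way.

The map is recovered from such a frame by substitution at its edges. An edge on no marked triangle
is replaced by a non-empty plane network, which gives the weight $z$. An edge on one or two marked
triangles is replaced by one side for each of these triangles, together with a plane network that
may be empty. This gives the weight $1+z$. These are exactly the weights in the definition of $P$.

Now cut a plane network along all unshaded inner faces that are incident with both poles. It becomes
a sequence of indecomposable networks. Each of these is an ordinary edge, or a series composition,
or is obtained by substitution at the non-root edges of an embedded frame with an oriented root
edge. In the last case the root edge may lie on marked triangles, whose sides then stay in the
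network. The series compositions have weight $S$, because $S=(z-S)xz$. The third kind has weight
$4P_z/x^2$, because there are two embeddings and two orientations of the root edge. For the
degenerate frames this expression gives $x(1+z)^2(2h+h^2)$, as it should. Hence
\[
 1+z=\frac1{1-\hat y-S-4P_z/x^2},
\]
which is \eqref{eq:Pz}.

Finally let the root face have degree six. If its three black corners belong to distinct vertices,
we decompose at the frame that contains the root triangle. There are two embeddings and three
choices for the root corner, so these maps have weight $6b^4P_h=a^3b(1+z)^3K$. If exactly two of the
black corners belong to the same vertex, then the root face contains a white leaf. Removing it shows
that these maps have weight $3b\cdot a^2b(1+z)$. The remaining map is a star of weight $ab^3$. This
proves \eqref{eq:W3}.
\end{proof}

\subsection{A parametrisation}

The condition $W_1=ab$ can be solved rationally. We now regard $p,q>0$ as parameters with
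$\sqrt p+\sqrt q\le1$, keep the notation $s=p+q$ and $w=pq$, and set
\begin{equation}\label{eq:theta}
 \theta=\frac{(\sqrt p+\sqrt q)^{-2}-1}{2\sqrt w},\qquad E=1-s-w\theta,\qquad
 \nu=\frac{E}{(1-p)(1-q)}=1-\frac{w(1+\theta)}{(1-p)(1-q)} .
\end{equation}
The choice of $\theta$ is equivalent to
\begin{equation}\label{eq:crit}
 1-s-4w\theta=2\sqrt w\,(1+s\theta).
\end{equation}
In particular $E>0$. We assume that $2s\theta<1$ and choose the weights
\begin{equation}\label{eq:weights}
\begin{gathered}
 a=\nu p(1-q),\qquad b=\nu q(1-p),\qquad f_4=\nu(1-2s\theta),\qquad f_6=\nu\theta,\\
 t^{-1}=\nu+sf_4+(s^2+2w)f_6 .
\end{gathered}
\end{equation}
We also use the abbreviations
\[
 \eta=\frac{p(1+2q\theta+q^3\theta^2)}{(1-q)^2},\qquad
 \chi=\frac{w(1+2\theta+(s-w)\theta^2)}{E^2},\qquad
 \zeta=\frac{w\theta}E+\frac{w(1+s\theta)^2}{E^2}.
\]
With $\delta=w\theta/E$, the relation \eqref{eq:crit} gives
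\begin{equation}\label{eq:chizeta}
 \chi=\frac14+\frac\delta2+\frac{13\delta^2}4+\delta(1+\delta)s\theta,\qquad
 \zeta=\frac{1-2\delta+9\delta^2}4 .
\end{equation}

\begin{lemma}\label{le:param}
For the weights \eqref{eq:weights} the series defined by \eqref{eq:pq} converge to the given values
$p$ and $q$, and the Jacobian matrix of the right hand side of \eqref{eq:pq} with respect to $(p,q)$
has spectral radius one. Lemma~\ref{le:core} applies with
\begin{equation}\label{eq:point}
 x=\frac{p(1-q)}{q(1-p)},\qquad z=\frac{q(1-\chi)}{1-q},\qquad h=b^2\nu\theta .
\end{equation}
At this point $1+z=(1-\eta)w/(ab)$, and
\begin{align}
 \frac4{x^2}P_z&=\frac{z(\eta-\chi)}{(1+z)(1-\chi)}-S+2h\Bigl(\frac sb-1\Bigr),\label{eq:Pzval}\\
 K&=\frac1{1+z}+\frac{\eta-\zeta}{x(1+z)^2(1-\eta)} .\label{eq:Kval}
\end{align}
\end{lemma}

\begin{proof}
The pair $(p,q)$ satisfies \eqref{eq:ab}, so it solves \eqref{eq:pq}. The Jacobian matrix $M$ has
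positive entries. Both diagonal entries equal $1-t\nu(1-s-4w\theta)$, and the other two entries are
$2t\nu p(1+s\theta)$ and $2t\nu q(1+s\theta)$. By \eqref{eq:crit} the spectral radius is one.

The series converge to the least non-negative solution of \eqref{eq:pq}. Suppose that it differs from
$(p,q)$ by a non-zero vector $v\ge0$. Convexity along this direction gives $v\le Mv$, with strict
inequality in some coordinate. This is impossible for a positive matrix of spectral radius one.

Inserting \eqref{eq:weights} into \eqref{eq:Wk} we find
\[
 W_1=w\nu E=ab,\qquad \frac{W_2}{W_1}=s-\frac{w(1+s\theta)}E,\qquad
 \frac{W_3}{W_1}-\Bigl(\frac{W_2}{W_1}\Bigr)^2=w(1-\zeta).
\]
By \eqref{eq:xzh} the second quantity equals $b+a(1+z)$. After expansion this gives both expressions
for $z$. By \eqref{eq:W3} the third quantity equals $ab(1+z)-a^2(1+z)^2+a^2(1+z)^3K$, which gives
\eqref{eq:Kval}. Finally $\hat y=b\nu-2h(s/b-1)$, where
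\[
 b\nu=\frac{q}{1-q}\cdot\frac{ab}{w}=\frac{z(1-\eta)}{(1+z)(1-\chi)} .
\]
So \eqref{eq:Pzval} follows from \eqref{eq:Pz}.
\end{proof}

\section{Asymptotics}\label{sec:asy}

Let $\Delta$ be a real analytic function that vanishes at a given point and has non-zero differential
there. We say that a function is of \emph{type $3/2$} with respect to $\Delta$ if it has a local
representation
\[
 f=f_0+f_1\Delta^{3/2}
\]
with real analytic $f_0$ and $f_1$. The value of $f_1$ at the point is the \emph{singular coefficient}.
For a power series this is meant to include that it converges, with this value, at all nearby real
points where $\Delta\ge0$.

The proof of Theorem~\ref{Th1} rests on two lemmas. The first describes the singularity of $P$.

\begin{lemma}\label{le:sing}
Let $\theta>0$. At the point \eqref{eq:point} the series $P_z$ and $K$ are of type $3/2$ with positive
singular coefficients, with respect to a function $\Delta(x,z,h)$ whose three partial derivatives are
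negative. At this point we have
\begin{equation}\label{eq:second}
 K_h=\frac1{(1-\eta)^3},\qquad \frac4{x^2}P_{zh}=2\Bigl(\frac sb-1\Bigr),\qquad
 \frac4{x^2}P_{zz}=\frac{1-(1-\eta)^2}{(1+z)^2}-S_z .
\end{equation}
\end{lemma}

The second locates the point that is relevant for $K_5$-minor-free graphs. Given $p$ and $q$, take
$x,z,h,P_z,K$ from \eqref{eq:point}--\eqref{eq:Kval}. Let $A\ge0$ be defined by $h=e^A-1-A$, and let
$H$ be the right hand side of \eqref{eq:H}. Then
\begin{equation}\label{eq:main}
 K=e^A,\qquad \log\frac{1+z}2=S+H
\end{equation}
is an explicit system of two equations for $p$ and $q$.

\begin{lemma}\label{le:box}
The system \eqref{eq:main} has a solution of the form $q=\beta^2$, $p=\mu^2(1-\beta)^2$ with
$0.768<\beta<0.772$ and $0.975<\mu<1$. On the closure of this rectangle we have
\begin{equation}\label{eq:bounds}
\begin{gathered}
 x\le0.04,\qquad 1.075\le z\le1.107,\qquad 0.0388\le xz\le0.0428,\qquad 0.04\le S\le0.0455,\\
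 h\le0.0087,\qquad A\le0.132,\qquad \eta\le0.32,\qquad s/b\le1.28 .
\end{gathered}
\end{equation}
\end{lemma}

We prove these lemmas in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\subsection{Implicit equations}

The following fact is of a standard kind, compare \cite{Drmota,DS}.

\begin{lemma}\label{le:implicit}
Let $F(\xi,v)=F_0+F_1\Delta^{3/2}$ be a vector of functions of type $3/2$ that vanishes at
$(\xi_0,v_0)$. Assume that $\partial_vF_0$ is invertible there, and let $v^0(\xi)$ be the analytic
solution of $F_0=0$. Assume also that $\Delta^0(\xi)=\Delta(\xi,v^0(\xi))$ has non-zero differential.
Then $F=0$ has a solution $v(\xi)$ of type $3/2$ with respect to $\Delta^0$, with singular coefficient
$-(\partial_vF_0)^{-1}F_1$. Along this solution $\sqrt{\Delta/\Delta^0}$ is an analytic function of
$\xi$ and $\sqrt{\Delta^0}$, with value one at $\xi_0$. Functions of type $3/2$ in $(\xi,v)$ become
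functions of type $3/2$ in $\xi$.
\end{lemma}

\begin{proof}
Treat $X$ as an independent variable. The equation $F_0+F_1X^3=0$ has an analytic solution
$v=v^0(\xi)+O(X^3)$. The condition $X^2=\Delta(\xi,v)$ then takes the form $\Delta^0=X^2(1+O(X))$. We
take the square root and solve for $X$ as an analytic function of $\xi$ and $\sqrt{\Delta^0}$. The
assertions follow by separating even and odd powers of $\sqrt{\Delta^0}$.
\end{proof}

We will apply this to scalar equations $v=\Phi(\xi,v)$, where $\Phi$ has non-negative coefficients. A
positive solution with $\Phi_v<1$ is then the value of the power series solution. Indeed, the series
converges to the least non-negative fixed point, and $\Phi(\xi,\cdot)$ is a contraction on $[0,v]$.
Moreover, the partial derivatives of $v^0$ at $\xi_0$ are non-negative. So if all partial derivatives
of $\Delta$ are negative, then the same holds for $\Delta^0$.

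\subsection{Proving Lemma~\ref{le:sing} by inverting the substitution}\label{sec:p1}

We keep $b$ fixed and let $a,t,f_4,f_6$ vary near \eqref{eq:weights}. The polynomial system
\eqref{eq:pq} is non-linear and strongly connected, and it has non-negative coefficients. At a point
where the Jacobian matrix of such a system has spectral radius one, the solution has a square-root
singularity \cite[Theorem~2.33]{Drmota}. That is,
\[
 p=p_0-p_1\sqrt{\widetilde\Delta},\qquad q=q_0-q_1\sqrt{\widetilde\Delta},\qquad
 \widetilde\Delta=1-t/t_0(a,f_4,f_6),
\]
where $t_0,p_0,p_1,q_0,q_1$ are analytic and positive. By \eqref{eq:Wk} each $W_k$ is an analytic
function plus an analytic multiple of $\sqrt{\widetilde\Delta}$. By \eqref{eq:dW} the derivatives of
$W_1,W_2,W_3$ in $t$ stay bounded. Hence these three series are of type $3/2$.

Given $(x,z,h)$, put $a=xb$ and $f_6=h/b^2$. We solve
\[
 W_1=ab,\qquad W_2=ab^2+a^2b(1+z)
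\]
for $(t,f_4)$ by Lemma~\ref{le:implicit}. By \eqref{eq:dW} the Jacobian determinant is $w^3/t^2\ne0$.
To check the second assumption, consider the scaling
$(t,f_4,f_6)\mapsto(\lambda t,\lambda^{-2}f_4,\lambda^{-3}f_6)$. It multiplies $p$, $q$ and $W_1$ by
$\lambda$. So its direction is tangent to $\widetilde\Delta=0$ and transversal to $W_1=ab$. Hence
$d\widetilde\Delta$ does not vanish on the tangent space of $W_1=ab$, as required.

Lemma~\ref{le:core} now shows that $P_z$ and $K$ are of type $3/2$ with respect to some
$\Delta(x,z,h)$. For fixed $x$ we have $dW_1=0$, and \eqref{eq:dW} gives
\[
 d\hat y=\Bigl(\frac{ab}w\Bigr)^2dz-2\Bigl(\frac sb-1\Bigr)dh .
\]
If $z$ is fixed as well, it gives $dW_3=w^3b^{-2}dh$. Together with \eqref{eq:Pz} and \eqref{eq:W3}
we obtain the stated value of $P_{zh}$ and
\[
 K_h=\Bigl(\frac{w}{ab(1+z)}\Bigr)^3,\qquad
 \frac4{x^2}P_{zz}=\frac1{(1+z)^2}-\Bigl(\frac{ab}w\Bigr)^2-S_z .
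\]
This proves \eqref{eq:second}.

Both expressions increase with $w=pq$, whose coefficient of $\sqrt\Delta$ is negative. Thus the
singular coefficients $k_1$ of $K$ and $k_2$ of $P_z$ satisfy $k_1\Delta_h<0$ and $k_2\Delta_z<0$. In
particular our point is not interior to the domain of convergence of $P$. If $\Delta_z$ or $\Delta_h$
were positive, we could increase all three variables and keep $\Delta>0$, a contradiction. So both are
negative, and $k_1,k_2>0$.

Finally suppose that $\Delta_x\ge0$. Then $P$ converges at
$(xe^{11\varepsilon},ze^{-\varepsilon},he^{-\varepsilon})$ for small $\varepsilon>0$. A frame with $n$
vertices has fewer than $5n$ edges and faces in total. So $P$ also converges at
$(xe^{\varepsilon},ze^{\varepsilon},he^{\varepsilon})$, which is the same contradiction. \qed

\subsection{Proving Lemma~\ref{le:box} via sign changes}\label{sec:p2}

On the closed rectangle we have $\sqrt w=\mu\beta(1-\beta)$ and $\sqrt p+\sqrt q=1-\tau$, where
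$\tau=(1-\mu)(1-\beta)\le0.0058$. Since $2\tau\le(1-\tau)^{-2}-1\le2.018\,\tau$, it follows that
\[
 \frac{1-\mu}{\mu\beta}\le\theta\le1.35\,(1-\mu)\le0.0338 .
\]
Inserting the end points into \eqref{eq:theta}, \eqref{eq:weights} and \eqref{eq:chizeta} gives, in
this order,
\begin{gather*}
 0.0494\le p\le0.0539,\qquad 0.5898\le q\le0.596,\qquad 0.0294\le w\le0.0318,\\
 E\ge0.349,\qquad 0\le\delta\le0.0031,\qquad 0.25\le\chi\le0.2517,\qquad \zeta\ge0.2484,\\
 0.913\le\nu\le0.925,\qquad 0.509\le b\le0.525 .
\end{gather*}
In particular $2s\theta<1$, so Lemma~\ref{le:param} applies throughout. Furthermore
\begin{equation}\label{eq:eta}
 \eta\le\frac{\mu^2(1+1.2\,\theta)}{(1+\beta)^2}\le\frac{\mu^2(3-2\mu)}{(1+\beta)^2}
 \le\frac1{(1+\beta)^2}\le0.32 .
\end{equation}
The other bounds in \eqref{eq:bounds} follow from \eqref{eq:point}, from $xz=p(1-\chi)/(1-p)$, and
from $A^2\le2h$.

We now look at the four sides of the rectangle.

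If $\mu=1$, then $h=A=0$, and $K>1=e^A$ by \eqref{eq:PK}.

If $\mu=0.975$, then $\theta\ge0.0332$ and hence $h\ge0.0078$. Since $0.124-\log1.124<0.0072$, we get
$e^A>1.124$. The first inequality in \eqref{eq:eta} gives $\eta\le0.3165$, and we have
$x(1+z)^2\ge4xz\ge0.1552$. By \eqref{eq:Kval},
\[
 K\le\frac1{2.075}+\frac{0.0681}{0.1552\cdot0.6835}<1.124<e^A .
\]

If $\beta=0.768$, then $z\le1.0785$ and $\log\frac{1+z}2<0.039$. From $P_z\ge\Lambda_z(h+h^2/2)$ and
$A^2\le2h$ we get
\[
 H\ge-x(1+z)^2Ah-x^4z^8/4>-0.0003 .
\]
Hence $\log\frac{1+z}2<S+H$.

If $\beta=0.772$, then $z\ge1.1038$ and $\log\frac{1+z}2>0.0505$. The last three terms of \eqref{eq:H}
have a negative sum. So \eqref{eq:Pzval} gives
\[
 S+H\le\frac S2+\frac{z(\eta-\chi)}{2(1+z)(1-\chi)}+h\Bigl(\frac sb-1\Bigr)
 \le0.0228+0.0246+0.0025<\log\frac{1+z}2 .
\]

Thus each equation of \eqref{eq:main} changes sign between one pair of opposite sides. By the
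Poincar\'e--Miranda theorem there is a common solution in the interior. \qed

\subsection{Proof of Theorem~\ref{Th1}}

Fix a solution as in Lemma~\ref{le:box}. Let $(R,z_0,h_0)$ be the point \eqref{eq:point}, and let $A_0$
be the corresponding value of $A$. All numerical estimates below refer to this point and use
\eqref{eq:second} and \eqref{eq:bounds}. We pass through the three levels of connectivity.

\medskip\noindent\emph{3-connected graphs.}
Write \eqref{eq:A} as $A=K(x,z,h)-1-h$ with $h=e^A-1-A$. The right hand side has non-negative
coefficients in $x,z,A$. By \eqref{eq:main}, $A_0$ is a fixed point. Since $e^{A_0}-1=A_0+h_0\le0.141$,
the derivative with respect to $A$ is
\[
 \kappa_1=(e^{A_0}-1)(K_h-1)\le0.141\,(0.68^{-3}-1)<0.31 .
\]
By Lemmas~\ref{le:sing} and~\ref{le:implicit}, the series $A(x,z)$ and $h(x,z)$ take the values $A_0$
and $h_0$ at $(R,z_0)$. They are of type $3/2$ there, with positive singular coefficients, with respect
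to a function $\Delta(x,z)$ with negative partial derivatives.

By \eqref{eq:H}, $T_z$ is of type $3/2$ as well. Its singular coefficient is that of $P_z$ plus that of
$h$ multiplied by $P_{zh}-\Lambda_ze^{A_0}=\Lambda K_z\ge0$. So it is positive. Note that $(R,z)$ is
interior to the domain of convergence of $T$ for every $0\le z<z_0$. Integrating from such a value of
$z$, we see that $T$ is an analytic function plus an analytic multiple of $\Delta^{5/2}$, and that the
multiplier is negative. Therefore $T_x$ is also of type $3/2$, with positive singular coefficient.

We need a bound for $H_z$. Differentiate \eqref{eq:T} twice, and drop the term with $\Lambda_{zz}$ and
the two monomials, whose sum is negative. Using $h_z=(e^{A_0}-1)K_z/(1-\kappa_1)$ and
$\Lambda K_z\le P_{zh}$, we get
\[
 T_{zz}\le P_{zz}+\Lambda K_z\,h_z\le P_{zz}+\frac{P_{zh}^2}{\Lambda}\cdot\frac{e^{A_0}-1}{1-\kappa_1}.
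\]
Here $4\Lambda/x^2=\frac23x(1+z)^3\ge0.214$. Consequently
\begin{equation}\label{eq:Hz}
 H_z\le\frac12\Bigl(0.125+\frac{0.56^2}{0.214}\cdot\frac{0.141}{0.69}\Bigr)<0.22 .
\end{equation}

\medskip\noindent\emph{2-connected graphs.}
Since $S_z\le2xz\le0.086$, the bound \eqref{eq:Hz} gives
\[
 \kappa_2=(1+z_0)(S_z+H_z)<0.65 .
\]
Put $U=D/(1+xD)$, so that $D=U/(1-xU)$ and $S=xU^2/(1-xU)$. Then \eqref{eq:D} becomes
\[
 U=\Phi(x,U),\qquad \Phi=2e^{S+H}-1-S,
\]
and $\Phi$ has non-negative coefficients in $x$ and $U$. By \eqref{eq:main}, $U_0=z_0/(1+Rz_0)$ is a
fixed point for $x=R$. There we have $1-\Phi_U=(1-\kappa_2)(1+Rz_0)^2>0$. Hence $D(R)=z_0$, and by
Lemma~\ref{le:implicit} the series $D(x)$ is of type $3/2$ with respect to $1-x/R$, with positive
singular coefficient. In particular $R$ is the radius of convergence of $D$. So it does not depend on
the chosen solution of \eqref{eq:main}.

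Let $|x|=R$ and $x\ne R$. Since $U(x)=1+x+\cdots$, we have $|U(x)|<U_0$. Thus $\Phi$ is analytic at
$(x,U(x))$, and $|\Phi_U|<1$ there. By the implicit function theorem $U$ and $D$ are analytic at $x$.
By \eqref{eq:Bprime} the same holds for $B'$.

At $x=R$, equation \eqref{eq:Bprime} shows that $B'$ is of type $3/2$. Its singular coefficient is a sum
of two terms. The first is a positive contribution from $T_x$. The second is the singular coefficient of
$D$ multiplied by $\Psi_{xz}=\frac{x^2}2(S_x+H_x)>0$. So it is positive, and the transfer theorem
\cite[Chapter~VI]{FS} gives the estimate for $B_n$.

\medskip\noindent\emph{Connected and general graphs.}
We claim that $RB''(R)<1$. A connected graph with $n$ vertices has at least $n-1$ edges. Therefore
$xH_x\le zH_z$. Differentiating \eqref{eq:D} and using $xS_x\le S$, we obtain
\[
 RD'(R)=\frac{(1+z_0)(RS_x+RH_x)}{1-\kappa_2}\le\frac{2.107\,(0.046+0.244)}{0.35}<2 .
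\]
For the same reason $x^2B''(x)$ is coefficientwise at most $x\,\partial_xB_y(x,1)$, where
$B_y(x,1)=x^2(1+D)/4$. Hence
\[
 RB''(R)\le\frac R4\bigl(2(1+z_0)+RD'(R)\bigr)<0.07,
\]
which proves the claim.

Set $\rho=Re^{-B'(R)}$. For $x=\rho$ the second equation of \eqref{eq:GC} has the fixed point $R$, with
derivative $RB''(R)<1$. So $C^\bullet(\rho)=R$. The right hand side of this equation has a positive
derivative in $x$, and thus Lemma~\ref{le:implicit} applies. It shows that $C^\bullet$ is of type $3/2$
with respect to $1-x/\rho$, with positive singular coefficient. At all other points of the circle
$|x|=\rho$ we have $|C^\bullet(x)|<R$, and $C^\bullet$ is analytic by the implicit function theorem.

By integration and exponentiation, both $C$ and $G=e^C$ have the form $f_0(x)+f_1(x)(1-x/\rho)^{5/2}$
with analytic $f_0,f_1$ and $f_1(\rho)<0$. The transfer theorem gives the estimates for $C_n$ and $G_n$
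with $\gamma=1/\rho$. \qed

\begin{rem}
The decimal values in Theorems~\ref{Th1} and~\ref{Th2} come from a numerical solution of
\eqref{eq:main}. They are not used in the proofs. One finds $\sqrt p\approx0.22729$ and
$\sqrt q\approx0.77009$, with
\[
 R\approx0.037382,\qquad z_0\approx1.09198,\qquad h_0\approx0.00369,\qquad H(R,z_0)\approx0.00214 .
\]
A 3-connected $K_5$-minor-free graph on $n$ vertices has between $3n/2$ and $3n$ edges. So $T_x$ lies
between $xzH/6$ and $xzH/3$, and is less than $3\cdot10^{-5}$. Equation \eqref{eq:Bprime} then gives
$B'(R)\approx0.0382$ and $\gamma\approx27.79$.
\end{rem}

\section{Central limit theorems}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{Th2}]
We root the graph at a vertex, which does not change the distributions. Let $u$ mark the vertices that
have at least one child block in the rooted block tree. Their number differs from $X_n$ by at most one.
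Alternatively, let $u$ mark the blocks. In both cases \eqref{eq:GC} becomes
\[
 C^\bullet(x,u)=x\,\varphi_u\bigl(B'(C^\bullet(x,u))\bigr),
\]
where $\varphi_u(v)=1+u(e^v-1)$ in the first case and $\varphi_u(v)=e^{uv}$ in the second.

Since $RB''(R)<1$, Lemma~\ref{le:implicit} applies at $(x,u)=(\rho,1)$. Thus $C^\bullet(x,u)$ is of type
$3/2$, with positive singular coefficient, with respect to $1-x/\rho(u)$. Here $\rho(u)$ is determined by
the condition $C^\bullet=R$, that is,
\[
 \rho(u)=R/\varphi_u(\ell).
\]
By the implicit function theorem and compactness, the analytic continuation across the rest of the
circle persists for all $u$ in a complex neighbourhood of $1$. Uniformly in such a neighbourhood, the
transfer theorem therefore shows that the probability generating function equals
\[
 \psi(u)\Bigl(\frac{\varphi_u(\ell)}{\varphi_1(\ell)}\Bigr)^n\bigl(1+O(1/n)\bigr),
\]
where $\psi$ is analytic and $\psi(1)=1$. The quotient is $1-c+cu$ in the first case and
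$e^{\ell(u-1)}$ in the second. These are the generating functions of a Bernoulli variable with mean $c$
and of a Poisson variable with mean $\ell$. Both limit laws now follow by setting $u=e^{i\xi/\sqrt n}$
and applying L\'evy's continuity theorem.
\end{proof}

\end{document}
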